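\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\gap}{\operatorname{gap}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{The Critical Window and Concentration for Biclique Partition of $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

Let $bp(G)$ be the least number of complete bipartite graphs that partition the edges of $G$. Bohman and Hofstad showed that $bp(G_{n,p})=n-\alpha(G_{n,p})$ with high probability for constant $p<p_0\approx0.312$, that this fails for $p_0<p<1/2$, and asked what happens at $p_0$. We determine the asymptotic distribution of $bp(G_{n,p})$ throughout the transition. At $p_0$ the equality holds for almost all $n$, but it fails with high probability for infinitely many $n$. The transition begins at $p_0-\Theta(\ln\ln n/\ln n)$ and ends at $p_0+\Theta(1/\sqrt{\ln n})$, and we find both constants. We also prove that for every constant $p\in(0,1)$ the random variable $bp(G_{n,p})$ is concentrated on a bounded number of values, and on a single value for almost all $n$.

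\section{Introduction}

A biclique is a complete bipartite graph, and the biclique partition number $bp(G)$ is the least number of bicliques whose edge sets partition $E(G)$. Graham and Pollak \cite{GP} proved that $bp(K_n)=n-1$. Stars centered outside a largest independent set give such a partition, so every $n$-vertex graph satisfies
\[ \gap(G):=n-\alpha(G)-bp(G)\ge0. \]

Erd\H{o}s conjectured (see \cite{KRW}) that $\gap(G_{n,1/2})=0$ with high probability (whp). Alon \cite{Alon} disproved this, and Alon, Bohman and Huang \cite{ABH} showed that the gap is $\Omega(\log n)$ whp. Chung and Peng \cite{CP} bounded it by $(\log n)^{3+\ep}$ for constant $p\le1/2$. Bohman and Hofstad \cite{BH} then found a phase transition at the real root $p_0\approx0.312$ of $4x^3-7x^2+5x-1$: whp the gap is $0$ for constant $p<p_0$, is $O(\log n)$ for $p=p_0$, and is $\Theta(\log n)$ for constant $p\in(p_0,1/2)$. They asked about the behavior at and near $p_0$, and suggested that the gap is $0$ whp at $p_0$. Recently Deng, Tang and Yang \cite{DTY} proved that $n-bp(G_{n,p})=\Theta(\log n)$ whp for every constant $p\in(0,1)$.

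Our first theorem describes the transition and shows that the suggestion about $p_0$ is false. Throughout the paper we write
\[ L=\ln n,\quad q=1-p,\quad a=\ln(1/q),\quad \lambda=p/q,\quad u=1+\lambda^2,\quad w=1+4\lambda^2+\lambda^4, \]
\[ h=\ln(u\sqrt q),\qquad \beta=\ln\frac{u^2}{qw}. \]
A subscript $0$ on $q$, $a$ or $\beta$ denotes the value at $p=p_0$. Set
\[ \sigma=\frac{2h'(p_0)}{a_0}\approx4.61,\qquad \kappa=\frac{\sigma^2}{2\beta_0}\approx85.2,\qquad R(\zeta)=\sum_{r\ge0}\frac{\zeta^r}{r!}e^{-\beta_0\binom r2}. \]

\begin{thm}\label{window}
Let $G=G_{n,p}$, where $p=p(n)$ is bounded away from $0$.
\begin{itemize}
\item[i.] If $p\le p_0-(2\ln L+\omega(1))/(\sigma L)$, then $\gap(G)=0$ whp.
\item[ii.] If $p=p_0-(2\ln L-x)/(\sigma L)$ for a real constant $x$, and $R=R(2q_0e^{x-1}/a_0^2)$, then
\[ \limsup_{n\to\infty}\PP(\gap(G)>0)=(1-1/R)\,R^{-1/(R-1)}\in(0,1). \]
\item[iii.] If $p=p_0$, then $\gap(G)\le1$ whp. Moreover, $\gap(G)=0$ whp along a set of $n$ of density one, and $\gap(G)=1$ whp along an infinite set of $n$.
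\item[iv.] If $p=p_0+\delta$ with $0\le\delta=o(1)$, and $y=\kappa\delta^2L$, then whp
\[ |\gap(G)-y|\le1+o(1+y). \]
For $\delta=x/\sqrt L$ with $x>0$ constant, $\gap(G)>0$ whp if $\kappa x^2>1$, whereas $\gap(G)=0$ whp along an infinite set of $n$ if $\kappa x^2<1$.
\end{itemize}
\end{thm}

This follows from a formula for the distribution of $bp(G_{n,p})$. With $(n)_j$ denoting the falling factorial, let
\begin{equation}\label{mdef}
m_{k,r}=\frac{(n)_{k+r}}{(k-r)!\,r!\,2^r}\,q^{\binom{k+r}2}u^{r(k-r)}w^{\binom r2},\qquad \mu_k=\sum_{r=0}^km_{k,r}.
\end{equation}

\begin{thm}\label{poisson}
Suppose that $\liminf p>0$ and $\limsup p\le p_0$. For every integer sequence $k=(2+o(1))L/a$,
\[ \PP\big(bp(G_{n,p})>n-k\big)=e^{-\mu_k}+o(1). \]
Moreover, $bp(G_{n,p})$ is concentrated on two consecutive values.
\end{thm}

Our last theorem has no restriction on the constant $p$. For $p>p_0$, the results of \cite{BH,DTY} place $bp(G_{n,p})$ in an interval of length $O(\log n)$. We reduce the length to a constant.

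\begin{thm}\label{conc}
Let $p\in(0,1)$ be constant, and let $m(n)$ be a most likely value of $bp(G_{n,p})$. There is $C=C(p)$ such that:
\begin{itemize}
\item[i.] $\PP(|bp(G_{n,p})-m(n)|>C)\le2/n$ for all large $n$.
\item[ii.] $\sum_{n\le x}\PP(bp(G_{n,p})\ne m(n))\le Cx/\ln x$ for all large $x$. In particular, $bp(G_{n,p})=m(n)$ whp along a set of $n$ of density one.
\end{itemize}
\end{thm}

\noindent Theorem~\ref{conc} does not evaluate $m(n)$; see the Conclusion. We also complete the list of constant densities at which the equality of Erd\H{o}s holds.

\begin{corollary}\label{iff}
For constant $p\in(0,1)$, we have $bp(G_{n,p})=n-\alpha(G_{n,p})$ whp if and only if $p<p_0$.
\end{corollary}

The proof of Theorem~\ref{poisson} counts structures that we call {\em frames}. They extend the construction of \cite{ABH,BH}, in which the bicliques are based on disjoint pairs of vertices, by allowing edges between the pairs. A first moment argument refining that of \cite{BH} shows that no other structure matters. We then apply the Chen--Stein method, as Alon \cite{Alon} did for induced bicliques at $p=1/2$.

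The proof of Theorem~\ref{conc} does not identify the optimal structures. We show that if a family of induced subgraphs of logarithmic size appears with polynomially small probability, then it appears whp once we may delete a bounded number of vertices. The use of a spread distribution in a second moment calculation comes from work on expectation thresholds \cite{FKNP,MNSZ}. The main additional step is a bounded set of vertices that meets every obstruction to that calculation.

Section 2 contains preliminaries. Sections 3 and 4 prove Theorem~\ref{poisson}, and Section 5 deduces Theorem~\ref{window}. Section 6 proves Theorem~\ref{conc} and Corollary~\ref{iff}, and Section 7 lists some remaining questions.

\section{Preliminaries}

\subsection{Special subgraphs}

Let $D(G)=|V(G)|-bp(G)$. Since $bp(G-v)\le bp(G)\le bp(G-v)+1$, we have
\begin{equation}\label{lip}
D(G-v)\le D(G)\le D(G-v)+1
\end{equation}
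for every vertex $v$. A biclique is {\em non-star} if both sides have at least two vertices. The following reduction appears in \cite{CP,Alon,BH}. As in \cite{BH}, we call the subgraph that it provides {\em special}.

\begin{lem}\label{special}
If $D(G)\ge k\ge1$, then for some $r\ge0$ there is an induced subgraph of $G$ with $k+r$ vertices whose edges are partitioned into $r$ non-star bicliques.
\end{lem}
\begin{proof}
Take a minimal induced subgraph $H$ with $D(H)\ge k$. By (\ref{lip}), $D(H)=k$. If an optimal partition of $H$ contained a star with center $v$, then $D(H-v)\ge D(H)$, contrary to minimality.
\end{proof}

The next result is needed only for Theorem~\ref{conc}.

\begin{thm}[{\cite[Proposition 2.1]{DTY}}]\label{dty}
For each $p\in(0,1)$ there is $c>0$ such that, for all large $m$, the probability that $E(G_{m,p})$ can be partitioned into at most $m$ non-star bicliques is at most $e^{-cm^2}$.
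\end{thm}

Let $D_M(G)$ be the maximum of $D(H)$ over induced subgraphs $H$ with at most $M$ vertices. Put $A_0=\max\{1,12/c\}$. A union bound shows that, with probability at least $1-n^{-10}$, no special subgraph has more than $A_0L$ vertices. Hence, for constant $p$ and large $n$,
\begin{equation}\label{trunc}
\PP\big(D_M(G_{n,p})\ne D(G_{n,p})\big)\le n^{-10}\qquad\text{whenever }M\ge A_0L.
\end{equation}

\subsection{Frames}

A {\em frame} is a partition of a vertex set $U$ into singletons and pairs. Its {\em order} is the number of parts. A graph $G$ {\em realizes} the frame if $E(G[U])$ is a disjoint union of bicliques, each having a pair of the frame as one side. This is equivalent to the following conditions.
\begin{enumerate}
\item There is no edge between two singletons or inside a pair.
\item Each singleton is adjacent to both vertices of a given pair or to neither.
\item The edges between two pairs form the empty graph, one of the four paths with two edges, or the $4$-cycle.
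\end{enumerate}
If $G$ realizes a frame of order $k$ with $r$ pairs, then $|U|=k+r$ and $bp(G[U])\le r$, so $D(G)\ge k$.

A given graph $F$ on $N$ vertices has probability $q^{\binom N2}\lambda^{e(F)}$. Conditions 2 and 3 contribute the factors $u$ and $w$, so $m_{k,r}$ is the expected number of realized frames of order $k$ with $r$ pairs. In particular, $\nu_k:=m_{k,0}$ is the expected number of independent $k$-sets. It is convenient to define $m_{k,r}$ for $r>k$ as well, by reading $(k-r)!$ as $1$ in (\ref{mdef}).

\subsection{The critical value}

Direct expansion gives
\[ e^{2h}-1=\frac{p\,(4p^3-7p^2+5p-1)}{q^3},\qquad \frac{u^2}{q}-w=\lambda(1-2\lambda+2\lambda^2+\lambda^4). \]
Thus $h$ has the sign of $p-p_0$, $h'(p_0)>0$, and $\beta>0$.

From here to the end of Section 5 we assume that $\liminf p>0$ and $\limsup p\le p_0$. Then $a,\lambda,\beta$ are bounded and bounded away from $0$, $\lambda<1/2$ for large $n$, and $h\le o(1)$. Call $k=k(n)$ {\em central} if $k=(2+o(1))L/a$. For such $k$ we have $q^k=n^{-2+o(1)}$ and $e^{o(k)}=n^{o(1)}$. An estimate that holds for all central sequences holds uniformly over any range of central values.

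For $k\to\infty$ with $k=O(L)$, Stirling's formula gives
\begin{equation}\label{stirling}
\nu_k^{1/k}=(1+o(1))\frac{en}{k}q^{(k-1)/2}.
\end{equation}
So the largest $k_0$ with $\nu_{k_0}\ge1$ satisfies $k_0=2(L-\ln L)/a+O(1)$. Define $z_k=nkq^ku^{k-1}/2$. For central $k$ we have $z_k\le n^{o(1)}$, and (\ref{stirling}) gives
\begin{equation}\label{z}
z_k=(1+o(1))\,\nu_k^{1/k}\,k^2e^{hk}\frac{\sqrt q}{2eu}.
\end{equation}
The factor $k^2$ is the reason that frames with pairs still dominate when $h=0$.

\begin{lem}\label{ratio}
Let $k$ be central.
\begin{itemize}
\item[(a)] There is $r_0=o(k)$ with $\sum_{r>r_0}m_{k,r}=o(\nu_k)$, where the sum includes $r>k$.
\item[(b)] Both $\mu_{k+1}/\mu_k$ and $\nu_{k+1}/\nu_k$ are $n^{-1+o(1)}$, and $\ln(\mu_k/\nu_k)=o(L^2)$.
\item[(c)] If $z_k\to0$, then $\mu_k/\nu_k\to1$. If $p\to p_0$ and $z_k\to\zeta<\infty$, then $\mu_k/\nu_k\to R(\zeta)$. If $z_k\to\infty$, then $\ln(\mu_k/\nu_k)=(1+o(1))(\ln z_k)^2/(2\beta)$.
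\end{itemize}
\end{lem}
\begin{proof}
Using $r(k-r)=r(k-1)-2\binom r2$, we obtain
\begin{equation}\label{series}
\frac{m_{k,r}}{\nu_k}=c_r\frac{z_k^r}{r!}e^{-\beta\binom r2},\qquad c_r=\frac{(n-k)_r\,k!}{(k-r)!\,(nk)^r}\in[0,1].
\end{equation}
Let $\ell=\max\{\ln z_k,0\}=o(k)$ and $r_0=\lceil\sqrt k+4\ell/\beta\rceil$. For $r>r_0$ the ratio in (\ref{series}) is at most $e^{-\beta r^2/4+\beta r/2}$, which proves (a). For $r=o(k)$,
\[ \frac{m_{k+1,r}}{m_{k,r}}=\frac{n-k-r}{k+1-r}\,q^{k+r}u^r=n^{-1+o(1)}. \]
Also, maximizing $r\ell-\beta\binom r2$ and using $\sum1/r!=e$ gives
\begin{equation}\label{upper}
0\le\ln(\mu_k/\nu_k)\le1+(\ell+\beta/2)^2/(2\beta).
\end{equation}
Together with (a), these prove (b). The first two claims in (c) follow from dominated convergence, as $c_r\to1$ for fixed $r$. For the third, (\ref{upper}) is the upper bound. The term $r=\lfloor\ell/\beta\rfloor$, for which $c_r/r!\ge(2r)^{-r}$, gives the lower bound.
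\end{proof}

\subsection{Poisson approximation}

\begin{thm}[{Arratia, Goldstein and Gordon \cite[Theorem 1]{AGG}}]\label{agg}
Let $X=\sum_iX_i$ be a finite sum of indicators. Suppose that each index $i$ lies in a set $B_i$ such that $X_i$ is independent of $(X_j)_{j\notin B_i}$. Then $|\PP(X=0)-e^{-\EE X}|\le b_1+b_2$, where
\[ b_1=\sum_i\sum_{j\in B_i}\EE X_i\,\EE X_j,\qquad b_2=\sum_i\sum_{j\in B_i\setminus\{i\}}\EE(X_iX_j). \]
\end{thm}

\section{Lower bound on $bp(G_{n,p})$ for $p\le p_0+o(1)$}

\begin{prop}\label{only}
For central $k$, the probability that $D(G_{n,p})\ge k$ but no frame of order $k$ is realized is $o(\mu_k)$.
\end{prop}

In each biclique of a partition, choose a smaller side and call it the {\em base}. Call a biclique {\em simple} if its base has two vertices and is disjoint from the base of every other biclique whose base has two vertices. The {\em weight} of a collection of edge-disjoint bicliques is $\lambda^e$, where $e$ is its total number of edges.

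\begin{lem}\label{weight}
There is a constant $c>0$ such that the following holds for large $n$, all $N\ge k$ and all $t\ge1$. The total weight $Y_t(N)$ of all collections of $t$ edge-disjoint non-star bicliques on $N$ given vertices, none of them simple, is at most $(q^{-1/2}e^{-c})^{Nt}$.
\end{lem}
\begin{proof}
If $|B|\ge b\ge3$, then $\lambda^{b|B|}\le\lambda^{b(b-3)}\lambda^{3|B|}$. So the total weight of single bicliques whose base has at least three vertices is at most
\begin{equation}\label{big}
(1+\lambda^3)^N\sum_{b\ge3}N^b\lambda^{b(b-3)}=e^{O(\ln^2N)}(1+\lambda^3)^N.
\end{equation}

Suppose that $s$ of the bicliques have bases $A_1,\dots,A_s$ of size two. There are at most $N^{2s}$ choices for these bases, and each base must meet another. The opposite sides $B_1,\dots,B_s$ are determined by the sets $I_v=\{i:v\in B_i\}$. Since the bicliques are edge-disjoint, the bases indexed by $I_v$ are pairwise disjoint. The total weight over all $B_1,\dots,B_s$ is therefore at most $\Phi^N$, where $\Phi=\sum_I\lambda^{2|I|}$ and $I$ runs over index sets of pairwise disjoint bases.

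Form a maximal family of couples of intersecting bases, using each index at most once, and let $d$ be the number of couples. The unused bases are pairwise disjoint, and each meets a couple. A couple covers at most three vertices, so it meets at most three unused bases. Hence $s\le5d$. A set $I$ contains at most one index from each couple, so
\[ \Phi\le(1+2\lambda^2)^du^{s-2d}\le(\theta u)^s,\qquad \theta:=\max\left\{\left(\frac{1+2\lambda^2}{u^2}\right)^{1/5},\ \frac{1+\lambda^3}{u}\right\}. \]
Combining this with (\ref{big}) and summing over $s$ gives $Y_t(N)\le[e^{O(\ln^2N)}(\theta u)^N]^t$. The lemma follows because $\theta$ is bounded away from $1$ and $u=q^{-1/2}e^h$ with $h\le o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{only}]
Take the special subgraph of Lemma~\ref{special}. Suppose that $i$ of its bicliques are simple and $t$ are not, so that it has $N=k+i+t$ vertices. If $t=0$, it realizes a frame of order $k$. So assume $t\ge1$.

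The simple bicliques alone form a graph on these $N$ vertices that realizes a frame of order $k+t$ with $i$ pairs. Adding the other bicliques multiplies the probability of this graph by their weight. Hence the probability in question is at most
\[ \sum_{t\ge1}\ \sum_{i\le k+t}m_{k+t,i}\,Y_t(k+i+t). \]
By (\ref{mdef}) and our convention for $i>k$,
\[ m_{k+t,i}\le m_{k,i}\,n^tq^{(k+i)t+\binom t2}u^{it}. \]
Lemma~\ref{weight} now gives, for large $n$,
\[ m_{k+t,i}Y_t(N)\le m_{k,i}\left[nq^{(k-1)/2}e^{hi-cN}\right]^t\le m_{k,i}\,e^{-ckt/2}, \]
since $nq^{(k-1)/2}=e^{o(k)}$, $h\le c$ and $N\ge k+i$. Finally, $\sum_{i\ge0}m_{k,i}=(1+o(1))\mu_k$ by Lemma~\ref{ratio}(a).
\end{proof}

\section{Upper bound on $bp(G_{n,p})$ for $p\le p_0+o(1)$}

Fix a central $k$, and take $r_0$ from Lemma~\ref{ratio}. All frames in this section have order $k$.

\subsection{First Moment Calculation}

Choose a constant $\xi>0$ with $\pi:=\lambda^2/u\ge2\xi$. Call a realized frame {\em typical} if it has at most $r_0$ pairs, each pair is adjacent to at least $\xi k$ singletons, and for any two pairs at least $\xi k$ singletons are adjacent to exactly one of them. Conditions of this kind were used in \cite{ABH,BH} to control large overlaps. Let $X$ count typical frames.

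Given that a frame is realized, the adjacencies between singletons and pairs are independent, each having probability $\pi\le1/2$. Since $2\pi(1-\pi)\ge\pi$, the Chernoff bound and Lemma~\ref{ratio}(a) give
\begin{equation}\label{EX}
\EE X=(1-o(1))\mu_k.
\end{equation}

\subsection{Second Moment Calculation}

\begin{lem}\label{overlap}
Let $C$ be a frame on $U$, and let $H$ be a graph on $U$ in which $C$ is typical. Uniformly in $C$ and $H$,
\[ \sum_{C'}\PP(C'\text{ is typical}\mid G[U]=H)=o(\mu_k)+o(1), \]
where the sum is over frames $C'\ne C$ whose vertex set $U'$ satisfies $|U\cap U'|\ge2$.
\end{lem}
\begin{proof}
We may assume that $C'$ has at most $r_0$ pairs. Let $\ep=\min\{\xi/4,1/20\}$ and $i=|U\cap U'|$.

\medskip\noindent{\bf Case 1:} $i\le(1-\ep)k$.

Every edge of $H$ contains a paired vertex, so $H[U\cap U']$ has at most $2r_0i$ edges and has probability at least $q^{i^2/2}\lambda^{2r_0i}$. Conditioning therefore multiplies the probability that $C'$ is realized by at most $q^{-i^2/2}\lambda^{-2r_0i}$. Among frames with a given number of pairs, the proportion that meet $U$ in $i$ vertices is at most $(4k^2/n)^i$. So this case contributes at most
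\[ \mu_k\sum_{2\le i\le(1-\ep)k}\left(\frac{4k^2}{n}q^{-i/2}\lambda^{-2r_0}\right)^i\le\mu_k\sum_{i\ge2}n^{-(\ep-o(1))i}=o(\mu_k). \]

\medskip\noindent{\bf Case 2:} $i>(1-\ep)k$.

Here $|U\setminus U'|$ and $|U'\setminus U|$ are at most $2\ep k\le\xi k/2$. Suppose that both frames are typical. A common vertex that is paired in one frame has at least $\xi k/2>2r_0$ neighbors in $U\cap U'$, so it is paired in the other. Two common vertices in different pairs of one frame are distinguished by a common singleton, so they do not form a pair of the other. Thus $C$ and $C'$ have the same singletons in $U\cap U'$ and induce the same partition of $U\cap U'$.

Call the $j$ vertices of $U'\setminus U$ {\em new}. At least $k-j$ parts of $C'$ meet $U$, so at most $j$ parts of $C$ miss $U'$. If a pair of $C$ has exactly one vertex in $U'$, then that vertex has a new partner in $C'$. Hence $|U\setminus U'|\le3j$. In particular $j\ge1$, since $C'\ne C$. We specify $C'$ by choosing $U\setminus U'$, the new vertices, and their partners (if any). This can be done in at most $(2k)^{4j}n^j$ ways.

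There are at least $0.9k$ common singletons. Fix one of them. Its adjacency to a new vertex that is a singleton, or whose partner lies in $U$, is prescribed, and is correct with probability at most $q$. Its adjacency to a pair of new vertices is correct with probability $p^2+q^2=q^{3/2}e^h$. These events are independent of each other and of $G[U]$. So the conditional probability of $C'$ is at most
\[ \big(q^{3/4}e^{o(1)}\big)^{0.9kj}=n^{-(1.35-o(1))j}. \]
This case contributes at most $\sum_{j\ge1}n^{-(0.35-o(1))j}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poisson}]
In Theorem~\ref{agg}, let $B_C$ consist of the frames that share at least two vertices with $C$. Then $b_1\le(4k^2/n)^2\mu_k^2$, and $b_2=o(\mu_k^2)+o(\mu_k)$ by Lemma~\ref{overlap}. Passing to a subsequence, assume that $\mu_k$ has a limit in $[0,\infty]$.

If the limit is infinite, then $\operatorname{Var}X\le\EE X+b_2=o((\EE X)^2)$, so $D(G_{n,p})\ge k$ whp. If it is finite, then $\PP(X=0)=e^{-\mu_k}+o(1)$. In this case whp every realized frame is typical, by (\ref{EX}). Proposition~\ref{only} then shows that the events $D(G_{n,p})<k$ and $X=0$ differ by an event of probability $o(1)$. This proves the formula.

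By Lemma~\ref{ratio}(b), $0\le\ln\mu_{k_0}=o(L^2)$, and there is a central $k$ with $\mu_k\ge n^{-1/2}>\mu_{k+1}$. Then $\mu_{k-1}\to\infty$, so $D(G_{n,p})\in\{k-1,k\}$ whp.
\end{proof}

\section{The critical window}

Write $D$ and $\alpha$ for $D(G_{n,p})$ and $\alpha(G_{n,p})$, so the gap is $D-\alpha$. Restricting Section 4 to frames without pairs gives the classical estimate $\PP(\alpha<k)=e^{-\nu_k}+o(1)$ (compare \cite{BE}). Since $D\ge\alpha$, for central $k$ we have
\begin{equation}\label{diff}
\PP(\alpha<k\le D)=e^{-\nu_k}-e^{-\mu_k}+o(1).
\end{equation}
Let $\tau=(\ln\nu_{k_0})/L\in[0,1+o(1)]$. For $k=k_0+j$ with $j=o(L)$, Lemma~\ref{ratio}(b) and (\ref{z}) give
\begin{equation}\label{near}
\ln\nu_k=(\tau-j+o(|j|))L,\qquad \ln z_k=2\ln L+hk+O(1+|j|).
\end{equation}
If $p=p_0+\delta$ with $\delta\to0$, then $hk=(1+o(1))\sigma\delta L$. If also $\delta=O(\ln L/L)$ and $j=O(1)$, then $hk=\sigma\delta L+o(1)$.

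\begin{lem}\label{sweep}
Let $p$ be as in part ii of Theorem~\ref{window}, or let $p=p_0+x/\sqrt L$ for a constant $x\ge0$. Let $T(n)$ be a constant, or $-\ln L$, or $cL$ for a constant $c\in(0,1)$. Along an infinite set of $n$ there is $k=k_0+O(1)$ with $\ln\nu_k=T(n)+o(1)$.
\end{lem}
\begin{proof}
Fix a large $k$, and let $\ln n$ run from $a_0k/2-k^{2/3}$ to $a_0k/2+k^{2/3}$. Here $a=a_0+O(k^{-1/2})$, so (\ref{stirling}) shows that $\ln\nu_k-T(n)$ goes from negative to positive. Since $p(n+1)-p(n)=O(1/n)$, it moves in steps of size $O(k^2/n)=o(1)$. Take $n$ at a change of sign. Lemma~\ref{ratio}(b) gives $k=k_0+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{window}]
{\bf Part i.} We have $p\le p_0+\delta$, where $\delta=-(2\ln L+\omega)/(\sigma L)$ for some $\omega\to\infty$ with $\omega\le\ln L$. As $h$ is negative on $(0,p_0)$ and increasing near $p_0$, we have $h(p)\le h(p_0+\delta)<0$ for large $n$. Also $a\le a_0$. So for $k=k_0+O(1)$ we get $hk\le-2\ln L-\omega+o(1)$. Hence $z_k\to0$ and $\mu_k=(1+o(1))\nu_k$. It follows that $k_0-1\le\alpha\le D\le k_0+1$ whp, and that (\ref{diff}) is $o(1)$ for $k=k_0,k_0+1$.

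\medskip\noindent{\bf Part ii.} Now $z_k=\Theta(1)$ and $\mu_k=\Theta(\nu_k)$ for $k=k_0+O(1)$, so again only $k=k_0,k_0+1$ matter. Pass to a subsequence on which $\nu_{k_0}$ and $\nu_{k_0+1}$ converge in $[0,\infty]$. At most one of the limits is a finite positive number $\nu$. If neither is, then $\PP(D>\alpha)\to0$. Otherwise, for the corresponding $k$, equation (\ref{z}) and the identity $u=q^{-1/2}$ at $p_0$ give $z_k\to2q_0e^{x-1}/a_0^2$. So $\PP(D>\alpha)\to e^{-\nu}-e^{-R\nu}$. Every $\nu>0$ occurs, by Lemma~\ref{sweep}. The maximum is attained at $\nu=(\ln R)/(R-1)$ and has the stated value.

\medskip\noindent{\bf Part iv.} Let $k=k_0+j$ with $|j|\le2y+3$. Since $y=o(\delta L)$, (\ref{near}) gives $\ln z_k=(1+o(1))(2\ln L+\sigma\delta L)$. By Lemma~\ref{ratio}(c), $\ln(\mu_k/\nu_k)=(y+o(1+y))L$. Therefore
\begin{equation}\label{lnmu}
\ln\mu_{k_0+j}=(\tau+y-j+o(1+y))L.
\end{equation}
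For every fixed small $\ep>0$, it follows that whp
\[ -1-\ep<\alpha-k_0-\tau<\ep,\qquad -1-\ep(1+y)<D-k_0-\tau-y<\ep(1+y). \]
Subtracting proves the estimate for the gap, and shows that the gap is positive whp if $y=\kappa x^2>1$. If $y=\kappa x^2<1$, apply Lemma~\ref{sweep} with $T=(1-y)L/2$. Along the resulting set, $\tau\to(1-y)/2$. Then $\nu_{k_0}\to\infty$, and $\mu_{k_0+1}\to0$ by (\ref{lnmu}). So $\alpha=D=k_0$ whp.

\medskip\noindent{\bf Part iii.} Part iv with $\delta=0$ shows that the gap is at most $1$ whp. For $k=k_0+O(1)$ we have $\ln z_k=2\ln L+O(1)$, so
\[ \ln(\mu_k/\nu_k)=(2/\beta_0+o(1))(\ln L)^2. \]
Apply Lemma~\ref{sweep} with $T=-\ln L$. Along the resulting set, $\nu_k\to0$ and $\mu_k\to\infty$, so the gap is $1$ whp by (\ref{diff}).

On the other hand, $\alpha=D=k_0$ whp along those $n$ for which neither $\ln\nu_{k_0}$ nor $\ln\nu_{k_0+1}$ lies in $[-3(\ln L)^2/\beta_0,\ \ln L]$. For $n\in[x,2x]$ the integer $k_0$ takes $O(1)$ values. For each of them, and for its successor, $\ln\nu_k$ increases by $\Theta(\ln x/x)$ when $n$ increases by one. So only $O(x(\ln\ln x)^2/\ln x)$ values of $n\in[x,2x]$ are excluded.
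\end{proof}

\section{Concentration of $bp(G_{n,p})$ for $0<p<1$}

In this section $p\in(0,1)$ is constant and $n$ is large. Let $P_S(F)$ be the probability that the random graph with edge probability $p$ on a vertex set $S$ equals $F$. Put $\gamma=1/(2\ln(1/\min\{p,q\}))$, so that
\begin{equation}\label{small}
P_S(F)\ge n^{-|S|/4}\qquad\text{whenever }|S|\le\gamma L.
\end{equation}
All copies of graphs are induced copies. For an injection $\psi:I\to[n]$, let $G_\psi$ be the graph on $I$ obtained by pulling back $G=G_{n,p}$.

\subsection{A weighted second moment bound}

For a distribution $Q$ on graphs with vertex set $I$ and for $S\subseteq I$, let $Q_S$ be the distribution of the subgraph induced on $S$, and let $\phi_S=Q_S/P_S$.

\begin{lem}\label{second}
Suppose that $|I|\le N\le n$, and that $\phi_S\le M_s$ for all $S\subseteq I$ of size $s$. The probability that $G$ contains no copy of a graph in the support of $Q$ is at most $\sum_{s=2}^{|I|}\binom Ns(N/n)^sM_s$.
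\end{lem}
\begin{proof}
Let $Z$ be the average of $\phi_I(G_\psi)$ over all injections $\psi$, so $\EE Z=1$. Suppose that the images of $\psi$ and $\psi'$ meet in the $s$-set $\psi(S)=\psi'(T)$. Given the graph on this set, $\phi_I(G_\psi)$ and $\phi_I(G_{\psi'})$ are independent, with means $\phi_S(G_\psi[S])$ and $\phi_T(G_{\psi'}[T])$. The second of these has expectation $1$. So the product has expectation at most $M_s$, and exactly $1$ if $s\le1$. Two random injections overlap in $s$ vertices with probability at most $\binom Ns(N/n)^s$. Now use $\PP(Z=0)\le\EE Z^2-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
Theorem~\ref{window} covers $p\le p_0$, and \cite{BH,ABH} cover $p_0<p\le1/2$. Let $p>1/2$. Fix $\ep>0$ and an integer $b$, and let $K$ be the complete multipartite graph with parts of size $b$ and $N=(2-\ep+o(1))L/\ln(1/p)$ vertices. Apply Lemma~\ref{second} to the point mass at $K$, with $M_s=p^{-s^2/2}(p/q)^{bs/2}$. The sum is at most $\sum_{s\ge2}n^{-(\ep/2-o(1))s}$, so $G$ contains $K$ whp. As $bp(K)<N/b$, we get $D(G)\ge(1-1/b)N$. For small $\ep$ and large $b$, this exceeds $\alpha(G)=(2+o(1))L/\ln(1/q)$ whp.
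\end{proof}

\subsection{Deleting a bounded number of vertices}

\begin{prop}\label{delete}
For each $A\ge1$ there is $j=j(p,A)$ such that the following holds for large $n$. Let $\cH$ be a family of graphs, each with at most $AL$ vertices. Suppose that $G$ contains a copy of a member of $\cH$ with probability at least $n^{-A}$. Then, with probability at least $1-1/n$, it contains a copy of a graph obtained from a member of $\cH$ by deleting at most $j$ vertices.
\end{prop}

We may assume that the members of $\cH$ have at least one vertex. Choose $N\le AL$ such that the event $E$ that $G$ contains an $N$-vertex member has probability at least $n^{-A-1}$. Conditioned on $E$, choose such a copy and order its vertices uniformly at random. This gives an injection $\psi:[N]\to[n]$. Let $Q$ be the distribution of $G_\psi$. For $H$ in the support of $Q$ and $S\subseteq[N]$, define
\[ g_H(S)=|S|\ln(n/N)-\ln\phi_S(H[S]). \]

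\begin{lem}\label{sub}
With probability at least $1/2$ over $H\sim Q$, the function $g=g_H$ satisfies:
\begin{itemize}
\item[(a)] $g(S)\ge|S|L/2$ whenever $|S|\le\gamma L$;
\item[(b)] $g(S\cap T)\le g(S)+g(T)+5AL$ for all $S,T\subseteq[N]$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) holds for every $H$, by (\ref{small}) and $\ln(n/N)\ge3L/4$.

Let $|S|=s$. Given $G$, the restriction $\psi|_S$ equals any particular injection with probability at most $1/(N)_s$, and $(N)_s\ge(N/e)^s$. Summing over these injections gives
\[ Q_S(F)\le\frac{(n)_sP_S(F)}{(N)_s\,\PP(E)}\le(n/N)^sn^{2A+1}P_S(F). \]
So $g_H(S)\ge-3AL$ for all $H$ and $S$.

Next we use a pointwise form of the submodularity of entropy. Fix $S,T$, and define a distribution $\tilde Q$ on graphs on $S\cup T$ as follows. Sample the graph on $S$ from $Q_S$. Sample the graph on $T$ from $Q_T$, conditioned on agreeing on $S\cap T$. Include the edges between $S\setminus T$ and $T\setminus S$ independently with probability $p$. For $H$ in the support of $Q$,
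\[ \frac{\tilde Q(H[S\cup T])}{Q_{S\cup T}(H[S\cup T])}=\exp\big(g_H(S\cap T)+g_H(S\cup T)-g_H(S)-g_H(T)\big). \]
The left side has mean at most $1$ under $Q$. By Markov's inequality and a union bound, with probability at least $1/2$ it is at most $2\cdot4^N\le e^{2AL}$ for all $S,T$. Together with $g_H(S\cup T)\ge-3AL$, this proves (b).
\end{proof}

Call $S$ {\em tight} for $H$ if $|S|>\gamma L$ and $g_H(S)\le3AL$. Tight sets are the obstructions to applying Lemma~\ref{second}.

\begin{lem}\label{hit}
There is $j=j(p,A)$ such that, if $g_H$ satisfies (a) and (b), then some set of at most $j$ vertices meets every tight set.
\end{lem}
\begin{proof}
Let $t=\lceil2A/\gamma\rceil$ and $\ep=\gamma/t$, and fix an integer $j_0>32A^2/\ep$. By (b), an intersection of $i$ tight sets has $g\le8AiL$.

We first claim that for every nonempty family $\cF$ of tight sets there are sets $J\subseteq Y$ with the following properties: $Y$ is contained in a member of $\cF$, $|Y|>\gamma L$, $|J|=j_0$, and $J$ meets every $S\in\cF$ with $|S\cap Y|\ge\ep L$.

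Start with any $Y_1\in\cF$. Given $Y_i$ with $|Y_i|>\gamma L$, choose any $j_0$-set $J\subseteq Y_i$. If $Y_i$ and $J$ do not satisfy the claim, there is $S\in\cF$ that avoids $J$ and has $|S\cap Y_i|\ge\ep L$. Set $Y_{i+1}=Y_i\cap S$. Each step removes at least $j_0$ vertices, so $i\le AL/j_0$. Consequently
\[ g(Y_{i+1})\le8A(i+1)L\le16A^2L^2/j_0<\ep L^2/2. \]
Since $|Y_{i+1}|\ge\ep L$, property (a) forces $|Y_{i+1}|>\gamma L$. So the process can continue until the claim is satisfied. It cannot continue forever, and the claim follows.

Apply the claim to the family of all tight sets, discard the sets that meet $J$, and repeat while any remain. Every set that survives a round meets the set $Y$ of that round in fewer than $\ep L$ vertices. So the sets $Y$ from different rounds have pairwise intersections smaller than $\ep L$. After $t$ rounds their union would have more than $t\gamma L-\binom t2\ep L\ge AL$ vertices, which is impossible. The union of the sets $J$ therefore has at most $j=tj_0$ vertices, and it meets every tight set.
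\end{proof}

\begin{proof}[Proof of Proposition~\ref{delete}]
By Lemmas~\ref{sub} and~\ref{hit}, there is a fixed $J\subseteq[N]$ with $|J|\le j$ that meets every tight set of $H$ with $Q$-probability at least $\theta=(N+1)^{-j}/2=n^{-o(1)}$. Let $Q'$ be the distribution of $H-J$ conditioned on this event, so $Q'_S\le Q_S/\theta$ for $S\subseteq[N]\setminus J$.

Apply Lemma~\ref{second} to $Q'$. For $s\le\gamma L$ we may take $M_s=n^{s/4}$, by (\ref{small}). For $s>\gamma L$ we may take $M_s=\theta^{-1}(n/N)^sn^{-3A}$, because on the conditioning event no subset of $[N]\setminus J$ is tight. The failure probability is at most
\[ \sum_{s\ge2}(N^2n^{-3/4})^s+2^N\theta^{-1}n^{-3A}\le1/n. \qedhere \]
\end{proof}

\begin{proof}[Proof of part i of Theorem~\ref{conc}]
Let $M=A_0\ln(2n)$ and $A=2A_0$. Let $k(n)$ be the largest $k$ with $\PP(D_M(G_{n,p})\ge k)\ge n^{-A}$. Apply Proposition~\ref{delete} to the graphs $H$ with at most $M$ vertices and $D(H)\ge k(n)$. Using (\ref{lip}) and (\ref{trunc}), we obtain
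\begin{equation}\label{interval}
\PP\big(k(n)-j\le D(G_{n,p})\le k(n)\big)\ge1-2/n.
\end{equation}
A most likely value of $D(G_{n,p})$ must lie in this interval.
\end{proof}

We record one consequence. By (\ref{trunc}) and (\ref{interval}), $D_M(G_{2n,p})\ge k(2n)-j$ with probability at least $1/2$. A set of at most $M$ vertices lies in a random half of $[2n]$ with probability at least $3^{-M}\ge2n^{-A}$. Hence $k(n)\ge k(2n)-j$. Since $0\le D(G_{n,p})\le n$, (\ref{interval}) also gives $\EE D(G_{n,p})=k(n)+O(1)$. Therefore
\begin{equation}\label{double}
\EE D(G_{2n,p})-\EE D(G_{n,p})=O(1).
\end{equation}

\subsection{Concentration on one value}

By (\ref{double}), $D$ passes only a bounded number of values while $n$ doubles. It remains to show that each passage is quick. We use the standard Fourier approach to sharp thresholds (see \cite{Fr}), with a counting argument modeled on the switching lemma \cite{Ha}.

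\begin{lem}\label{sharp}
Fix $A$, and let $\cH$ be a family of graphs with at most $M\le AL$ vertices each. Let $f(G)$ indicate that $G$ contains a copy of a member of $\cH$, and put $f_n=\EE f(G_{n,p})$. For large $n$,
\[ f_n(1-f_n)\le\frac{n(f_n-f_{n-1})}{\gamma L}+\frac1n. \]
\end{lem}
\begin{proof}
Expand $f$ in the orthonormal basis $\chi_F=\prod_{e\in F}(1_{e\in G}-p)/\sqrt{pq}$, indexed by edge sets $F$. Let $V(F)$ be the set of vertices covered by $F$, and let $W_s=\sum_{|V(F)|=s}\hat f(F)^2$. Then $f_n(1-f_n)=\sum_{s\ge2}W_s$. Conditional expectation is an orthogonal projection, so
\[ \sum_ssW_s=\sum_v\EE\big(f-\EE[f\mid G-v]\big)^2\le\sum_v\EE\big(f(G)-f(G-v)\big)^2=n(f_n-f_{n-1}). \]
It therefore suffices to prove that $\sum_{2\le s\le\gamma L}W_s\le1/n$.

For a vertex set $S$, let $\Delta_S=\sum_{T\subseteq S}(-1)^{|T|}f(G-T)$. We claim that, for each $G$, at most $(2M)^s$ sets $S$ of size $s$ have $\Delta_S\ne0$. For every $T$ with $f(G-T)=1$, fix the vertex set $U(T)$ of a copy in $G-T$. For disjoint $T_0,T_1\subseteq S$, put
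\[ \Delta_S(T_0,T_1)=\sum_{T_0\subseteq T\subseteq S\setminus T_1}(-1)^{|T|}f(G-T). \]
Suppose that this is nonzero and $T_0\cup T_1\ne S$. Then $f(G-T)$ is not constant over the range of the sum. So $f(G-T_0)=1$, and $U(T_0)$ contains a vertex $v\in S\setminus(T_0\cup T_1)$. At least one of $\Delta_S(T_0\cup\{v\},T_1)$ and $\Delta_S(T_0,T_1\cup\{v\})$ is nonzero, as they add up to $\Delta_S(T_0,T_1)$. Starting from $T_0=T_1=\emptyset$, we thus build $S$ in $s$ steps with at most $2M$ options at each step. This proves the claim. By symmetry, $\EE|\Delta_S|\le(4M)^s/\binom ns$.

If $V(F)=S$ and $\emptyset\ne T\subseteq S$, then $\EE[\chi_Ff(G-T)]=0$. Hence $\hat f(F)=\EE[\chi_F\Delta_S]$. For $s\le\gamma L$, Bessel's inequality and (\ref{small}) give
\[ \sum_{V(F)=S}\hat f(F)^2\le\EE\big(\EE[\Delta_S\mid G[S]]^2\big)\le n^{s/4}(\EE|\Delta_S|)^2. \]
So $W_s\le n^{s/4}(4M)^{2s}/\binom ns\le(16M^2sn^{-3/4})^s$. The sum over $2\le s\le\gamma L$ is at most $n^{-3/2+o(1)}$.
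\end{proof}

\begin{proof}[Proof of part ii of Theorem~\ref{conc}]
Let $x$ be a large integer, let $M=A_0\ln(2x)$, and write $Z_n=D_M(G_{n,p})$ for $x\le n\le2x$. Lemma~\ref{sharp} applies to each event $Z_n\ge k$ with $1\le k\le M$. If $d$ is a median of $Z_n$, then for $n>x$,
\[ \PP(Z_n\ne d)\le2\sum_{1\le k\le M}\PP(Z_n\ge k)\PP(Z_n<k)\le\frac{4x}{\gamma\ln x}(\EE Z_n-\EE Z_{n-1})+\frac{2M}x. \]
By (\ref{trunc}), the same bound holds for $\PP(bp(G_{n,p})\ne m(n))$, up to an additive $n^{-10}$. The sum over $x<n\le2x$ telescopes, and it is $O(x/\ln x)$ by (\ref{trunc}) and (\ref{double}). Summing over dyadic ranges proves the inequality. It follows that the $n$ with $\PP(bp(G_{n,p})\ne m(n))>(\ln n)^{-1/2}$ have density zero.
\end{proof}

\section{Conclusion}

We have determined the distribution of $bp(G_{n,p})$ across the transition at $p_0$, and shown that it is concentrated on boundedly many values at every constant density. We were not able to answer the following questions.
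\begin{itemize}
\item Is $bp(G_{n,p})$ concentrated on two values for every constant $p\in(0,1)$? Our constant $C(p)$ is much larger. One cannot take $j=1$ in Proposition~\ref{delete}: Bohman, Michelen and Mubayi \cite{BMM} showed that the order of the largest $K_r$-free induced subgraph of $G_{n,1/2}$ is not always concentrated on two values when $r\ge4$. A proof would have to use more about biclique partitions than (\ref{lip}) and (\ref{trunc}).
\item Does $(n-m(n))/\ln n$ converge for every constant $p>1/2$, and to what? The complete multipartite graphs in the proof of Corollary~\ref{iff} show that its lower limit is at least $2/\ln(1/p)$. Bicliques with two large sides are therefore relevant in this range, and frames do not account for them.
\end{itemize}

\end{document}
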